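\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{counterexample}[theorem]{Counterexample}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\zfc}{\textrm{ZFC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\B}{\mathbb{B}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Weak Distributivity Above the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

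\begin{abstract}
For every cardinal $\lambda \ge 2^\omega$, a complete Boolean algebra is weakly $(\lambda,\omega)$-distributive iff it is $(\lambda,2)$-distributive. This lowers the cardinal $\lambda^\omega$ in a theorem of Hathaway to $\max(\lambda,2^\omega)$. For $\kappa$ regular and $\lambda \ge 2^\kappa$, the analogous statement about weak $(\lambda,\kappa)$-distributivity holds exactly when there is no $\kappa$-Suslin tree, which answers a question of Hathaway. The same method shows that the dominating number of ${}^\lambda\kappa$ is $2^\lambda$ whenever $\lambda \ge 2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\B$ is a complete Boolean algebra, $\kappa$ is an infinite regular cardinal, and $\lambda \ge \kappa$ is a cardinal. We write ${}^X Y$ for the set of maps $X \to Y$ and $\mu^{+n}$ for the $n$-th successor of $\mu$. Cardinalities and cofinalities are computed in the ground model $V$ unless we say otherwise. For ordinal valued functions, $f \le g$ means that $f(x) \le g(x)$ for all $x$. Our terminology for distributive laws is that of \cite{Jech} and \cite{Hathaway}, and we need these laws only in their forcing form.

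\begin{fact}
$\B$ is $(\alpha,\rho)$-distributive iff it forces that every $f : \alpha \to \rho$ is in $V$. It is weakly $(\lambda,\kappa)$-distributive iff it forces that for every $f : \lambda \to \kappa$ there is a $g : \lambda \to \kappa$ in $V$ with $f \le g$.
\end{fact}

Hathaway \cite{Hathaway} proved that weak $(\lambda^\omega,\omega)$-distributivity implies $(\lambda,2)$-distributivity. Hence the two laws at $\lambda$ are equivalent when $\lambda^\omega = \lambda$. This leaves out every $\lambda$ of countable cofinality, and it leaves out whole intervals of cardinals where the Singular Cardinal Hypothesis fails. Our main result covers all of these cases above the continuum.

\begin{theorem*}[A]
If $\lambda \ge 2^\omega$, then $\B$ is weakly $(\lambda,\omega)$-distributive iff it is $(\lambda,2)$-distributive.
\end{theorem*}

So for every infinite $\lambda$, weak $(\max(\lambda,2^\omega),\omega)$-distributivity implies $(\lambda,2)$-distributivity. Counterexample~\ref{sharp} shows that both terms of the maximum are needed.

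Hathaway also proved that for weakly compact $\kappa$, a weakly $(2^\kappa,\kappa)$-distributive algebra which adds no bounded subset of $\kappa$ is $(\kappa,2)$-distributive. We find exactly which $\kappa$ have this property, and we strengthen the conclusion. A \emph{$\kappa$-Suslin tree} is a tree of height $\kappa$ with no chain or antichain of size $\kappa$. There is none if $\kappa$ is $\omega$ or is weakly compact.

\begin{theorem*}[B]
If $\lambda \ge 2^\kappa$, then the following are equivalent:
\begin{itemize}
\item[1)] there is no $\kappa$-Suslin tree;
\item[2)] every complete Boolean algebra which is weakly $(\lambda,\kappa)$-distributive, and $(\alpha,2)$-distributive for all $\alpha < \kappa$, is $(\lambda,2)$-distributive.
\end{itemize}
\end{theorem*}

The case $\kappa = \omega_1$ answers the question in the last section of \cite{Hathaway}. The combinatorics behind these theorems also computes $\cf({}^\lambda\kappa)$, the cofinality of ${}^\lambda\kappa$ under $\le$.

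\begin{theorem*}[C]
If $\lambda \ge 2^\kappa$, then $\cf({}^\lambda\kappa) = 2^\lambda$.
\end{theorem*}

This was known when $\lambda^\kappa = \lambda$ (see \cite{Hathaway1}). For $\lambda$ singular of cofinality $\kappa$, Shelah \cite{Shelah3} proved it when $\alpha^\kappa < \lambda$ for all $\alpha < \lambda$, and Hayashi \cite{Hayashi} obtained lower bounds under weaker assumptions.

The proofs use domination several times in succession, each use shrinking a ground model set of candidates for a given object. In a direct induction on $\lambda$, the number of uses may grow at every cardinal of countable cofinality, and the induction then fails at limits of such cardinals. The main point of this paper is that four uses always suffice. Sections 2 to 4 prove this, and Sections 5 and 6 derive the theorems above. In Section 7 we characterize $(\lambda,2)$-distributivity for $\lambda < 2^\omega$. That characterization has a covering hypothesis which we can remove if $0^\#$ does not exist, but which we have not removed in $\zfc$.

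\section{Functions from $\lambda$ to $\lambda$}

\begin{definition}
A \emph{slalom} is a function $S$ whose values are sets of size less than $\kappa$. It \emph{covers} a function $f$ with the same domain iff $f(i) \in S(i)$ for all $i$. We say $\B$ is \emph{$(\lambda,\rho,{<}\kappa)$-distributive} iff it forces that every $f : \lambda \to \rho$ is covered by a slalom of $V$.
\end{definition}

When applying such a law, we freely replace the domain $\lambda$ and the target $\rho$ by ground model sets of at most the same sizes. The functions $h_\delta$ in the next proof were used for a similar purpose by Hayashi \cite{Hayashi}.

\begin{lemma}
\label{ladder}
$\B$ is weakly $(\lambda,\kappa)$-distributive iff it is $(\lambda,\lambda,{<}\kappa)$-distributive. Also, there is a family of at most $\cf({}^\lambda\kappa)$ slaloms such that every $f : \lambda \to \lambda$ is covered by one of them.
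\end{lemma}
\begin{proof}
Let $E := \{\delta \le \lambda : \cf(\delta) = \kappa\}$. For $\delta \in E$, fix an increasing cofinal $e_\delta : \kappa \to \delta$ and define $h_\delta : \lambda \to \kappa$ by
$$h_\delta(\alpha) := \begin{cases}
\min\{\xi : \alpha < e_\delta(\xi)\} & \text{if } \alpha < \delta,\\
0 & \text{otherwise.}
\end{cases}$$
If $Y \subseteq \lambda$ has size at least $\kappa$ and $\delta$ is the supremum of its first $\kappa$ elements, then $\delta \in E$ and $h_\delta[Y]$ is unbounded in $\kappa$. So for each $g : \lambda \times E \to \kappa$ in $V$,
$$S_g(i) := \{\alpha < \lambda : (\forall \delta \in E)\, h_\delta(\alpha) \le g(i,\delta)\}$$
defines a slalom. A function $f : \lambda \to \lambda$, in $V$ or in an extension, is covered by $S_g$ as soon as $g$ dominates $(i,\delta) \mapsto h_\delta(f(i))$. Since $|\lambda \times E| = \lambda$, this proves the second assertion and the forward direction of the first. Conversely, if $S$ covers $f : \lambda \to \kappa$, then $i \mapsto \sup(S(i) \cap \kappa)$ maps into $\kappa$ and dominates $f$.
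\end{proof}

\section{Products of Regular Cardinals}

We use two theorems of Shelah \cite{Shelah1}. Proofs are also in Sections 4 and 2 of \cite{AM}, respectively. For a set $\mf{a}$ of regular cardinals, $\prod\mf{a}$ is ordered by $\le$, and for an ultrafilter $D$ on $\mf{a}$ we write $<_D$ for the order modulo $D$.

\begin{fact}
\label{pcf}
If $\mf{a}$ is a nonempty set of regular cardinals with $|\mf{a}| < \min \mf{a}$, then $\cf(\prod\mf{a}) = \cf(\prod\mf{a}/D)$ for some ultrafilter $D$ on $\mf{a}$.
\end{fact}

\begin{fact}
\label{guess}
For each infinite cardinal $\nu$ there is a sequence
$$\langle C_\gamma : \gamma < \nu^{+3},\ \cf(\gamma) = \nu^+\rangle$$
such that $C_\gamma$ is a club in $\gamma$ of order type $\nu^+$, and every club in $\nu^{+3}$ includes some $C_\gamma$.
\end{fact}

The three lemmas of this section adapt arguments of Shelah, and we prove them in the forms we need. The first uses his construction of strongly increasing sequences (see \cite[Section 2]{AM}).

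\begin{lemma}
\label{free}
Let $\nu$ be an infinite cardinal and $\mf{a}$ a set of at most $\nu$ regular cardinals, all greater than $\nu^{+3}$. Let $D$ be an ultrafilter on $\mf{a}$ and $\rho \le \cf(\prod\mf{a}/D)$ a cardinal. Then there is an $F \subseteq \prod\mf{a}$ of size $\rho$ such that whenever $|U| \le \nu^{+3}$,
$$|\{f \in F : \ran(f) \subseteq U\}| \le \nu^{+3}.$$
\end{lemma}
\begin{proof}
For each $\delta < \rho$ of cofinality $\nu^{+3}$, fix a club $E_\delta \subseteq \delta$ of order type $\nu^{+3}$. Recursively choose a $<_D$-increasing sequence $\langle f_\delta : \delta < \rho\rangle$ in $\prod\mf{a}$ such that $f_\beta \le f_\delta$ whenever $\cf(\delta) = \nu^{+3}$ and $\beta \in E_\delta$. This is possible because $\rho \le \cf(\prod\mf{a}/D)$ and $\nu^{+3} < \min\mf{a}$. Let $F := \{f_\delta : \delta < \rho\}$.

Suppose that $|U| \le \nu^{+3}$, that $K \subseteq \rho$ has order type $\nu^{+4}$, and that $\ran(f_\alpha) \subseteq U$ for all $\alpha \in K$. If $|U| = \nu^{+k}$ with $k \ge 1$, write $U$ as an increasing union of $\nu^{+k}$ smaller sets. Each of the ranges has size at most $\nu$, so it lies in one of these sets, and $\nu^{+4}$ of the ranges lie in the same one. After doing this at most three times, we may assume $|U| \le \nu$.

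Let $\delta^* := \sup K$ and let the sets $C_\gamma$ be as in Fact~\ref{guess}. We build an increasing continuous sequence $\langle \xi_j : j < \nu^{+3}\rangle$ below $\delta^*$, starting from $\xi_0 := 0$. Given $\xi_l$ for $l \le j$, let $h_{\gamma,j} \in \prod\mf{a}$ be the pointwise supremum of
$$\{f_{\xi_l} : l \in C_\gamma,\ l \le j\}.$$
Since $\cf(\delta^*) = \nu^{+4}$, we can choose $\xi_{j+1} \in K$ above $\xi_j$ so that for every $\gamma$,
\begin{equation}
\label{catch}
(\exists \alpha < \delta^*)\, h_{\gamma,j} \le_D f_\alpha
\quad\Longrightarrow\quad h_{\gamma,j} <_D f_{\xi_{j+1}}.
\end{equation}

Let $\delta := \sup_j \xi_j$, so $\delta < \delta^*$ and $\cf(\delta) = \nu^{+3}$. The set $\{j : \xi_j \in E_\delta\}$ is a club in $\nu^{+3}$, so it includes some $C_\gamma$. Then $h_{\gamma,j} \le f_\delta$ for every $j$, and the conclusion of (\ref{catch}) holds for every $j$. For $j \in C_\gamma$, let $j'$ be the next element of $C_\gamma$ and pick $a_j \in \mf{a}$ with
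$$h_{\gamma,j}(a_j) < f_{\xi_{j+1}}(a_j) \le f_{\xi_{j'}}(a_j).$$
There is an $a \in \mf{a}$ such that $a_j = a$ for $\nu^+$ many $j \in C_\gamma$. If $j < l$ are two of these, then
$$f_{\xi_{j+1}}(a) \le f_{\xi_{j'}}(a) \le h_{\gamma,l}(a) < f_{\xi_{l+1}}(a).$$
This gives $\nu^+$ distinct elements of $U$, a contradiction.
\end{proof}

The second lemma is a simple case of Shelah's comparison of covering numbers with cofinalities of products \cite[Chapter II]{Shelah1}.

\begin{lemma}
\label{cover}
Let $\rho$ be regular and let $\chi$ be a cardinal with $\lambda \le \chi < \rho$. Assume $\cf(\prod\mf{a}) < \rho$ for every set $\mf{a}$ of at most $\lambda$ regular cardinals in $(\lambda,\chi]$. Then there is a family $\mc{U}$ of fewer than $\rho$ sets, each of size at most $\lambda$, such that every $X \subseteq \chi$ of size at most $\lambda$ is included in the union of countably many members of $\mc{U}$.
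\end{lemma}
\begin{proof}
Call $U \subseteq \chi+1$ \emph{closed} if $|U| \le \lambda$, $\chi \in U$, and whenever $x < \beta \in U$ and $\cf(\beta) \le \lambda$, the set $U$ meets $[x,\beta)$. Closing off in $\omega$ steps, we can fix for each $Z \subseteq \chi+1$ of size at most $\lambda$ a closed set $\cl(Z) \supseteq Z$.

For closed $U$, let $U^* := \{\beta \in U : \cf(\beta) > \lambda\}$ and $\mf{a} := \{\cf(\beta) : \beta \in U^*\}$. Fix increasing cofinal maps $e_\beta : \cf(\beta) \to \beta$. As $|U^*| \le \lambda < \min\mf{a}$, the functions $\beta \mapsto e_\beta(p(\cf(\beta)))$ for $p \in \prod\mf{a}$ are cofinal in $\prod_{\beta \in U^*}\beta$. So this product has a cofinal subset $G_U$ of size less than $\rho$. (If $U^*$ is empty, take $G_U = \{\emptyset\}$.) Define
$$\mc{U}_0 := \{\cl(\emptyset)\}, \qquad
\mc{U}_{n+1} := \{\cl(U \cup \ran(g)) : U \in \mc{U}_n,\ g \in G_U\}.$$
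Since $\rho$ is regular and uncountable, $\mc{U} := \bigcup_n \mc{U}_n$ has size less than $\rho$.

Given $X$, let $U_0 := \cl(\emptyset)$. Given $U_n \in \mc{U}_n$, choose $g \in G_{U_n}$ with $g(\beta) \ge \sup(X \cap \beta)$ for all $\beta \in U_n^*$, and let $U_{n+1} := \cl(U_n \cup \ran(g))$. Fix $x \in X$ and let $\beta_n$ be the least element of $U_n$ which is at least $x$. If $\beta_n > x$, then $\beta_n \in U_n^*$ because $U_n$ is closed, and so $\beta_{n+1} < \beta_n$. This cannot happen for every $n$. Hence $x \in U_n$ for some $n$.
\end{proof}

The third lemma is a trichotomy of the kind found in \cite{Shelah2}.

\begin{lemma}
\label{tri}
If $\rho$ is regular and $\lambda < \rho \le 2^\lambda$, then one of the following holds:
\begin{itemize}
\item[a)] $\rho \le \chi^\omega$ for some cardinal $\chi < \rho$;
\item[b)] $\rho \le \cf(\prod\mf{a}/D)$ for some set $\mf{a}$ of at most $\lambda$ regular cardinals in $(\lambda,\rho)$ and some nonprincipal ultrafilter $D$ on $\mf{a}$;
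\item[c)] for some infinite cardinal $\theta \le \lambda$, there is an $F \subseteq {}^\theta 2$ of size $\rho$ such that $\{f \res \alpha : f \in F,\ \alpha < \theta\}$ has size at most $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume a) and b) fail. Let $\theta \le \lambda$ be the least cardinal with $2^\theta \ge \rho$. By the regularity of $\rho$, the cardinal $\chi := \max(\lambda, 2^{<\theta})$ is less than $\rho$. Since $2^\theta = (2^{<\theta})^{\cf(\theta)}$ and a) fails, $\cf(\theta) > \omega$.

A principal ultrafilter on $\mf{a}$ gives a cofinality which belongs to $\mf{a}$. So by Fact~\ref{pcf} and the failure of b), Lemma~\ref{cover} applies to $\chi$ and $\rho$. Let $\mc{U}$ be the family it provides, and fix an injection $\pi : {}^{<\theta}2 \to \chi$. Since $\cf(\theta) > \omega$, for each $f \in {}^\theta 2$ some member of $\mc{U}$ contains $\pi(f \res \alpha)$ for unboundedly many $\alpha < \theta$. A single $U \in \mc{U}$ does this for all $f$ in some set $F$ of size $\rho$. Every proper initial segment of a member of $F$ is an initial segment of a member of $\pi^{-1}[U]$, and there are at most $\lambda$ of these.
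\end{proof}

\section{Functions from $\lambda$ to $2^\lambda$}

In this section we do not assume $\lambda \ge 2^\kappa$. Let
$$\sigma := \max(\lambda, 2^\kappa), \qquad \tau := \sigma^\omega.$$
Note that $\tau \le 2^\lambda$, and that $(\tau^{+n})^\omega = \tau^{+n}$ for $n < \omega$ by Hausdorff's formula. The following notion measures how far one slalom can narrow down an unknown element of a set.

\begin{definition}
A \emph{system of tests} on a set $X$ is a family $\mc{H}$ of at most $\lambda$ functions with domain $X$, each with range of size at most $\sigma$. A set $Y \subseteq X$ is \emph{thin} for $\mc{H}$ iff $|h[Y]| < \kappa$ for all $h \in \mc{H}$. The \emph{width} $w(X)$ is the least cardinal $\mu \ge \lambda$ such that, for some system of tests on $X$, all thin sets have size at most $\mu$.
\end{definition}

Clearly $w(X) \le \max(\lambda,|X|)$, and $|X| \le |X'|$ implies $w(X) \le w(X')$. If $|X| \le \sigma$, then the identity is a test, so $w(X) = \lambda$. Part 1) below is in the spirit of the use of almost disjoint functions by Jech and Prikry \cite{JP}.

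\begin{lemma}
\label{closure}
\leavevmode
\begin{itemize}
\item[1)] Let $F$ be a set of functions whose domain is an infinite cardinal $\theta \le \lambda$. If $|\{f \res \alpha : f \in F\}| \le \sigma$ for all $\alpha < \theta$, then $w(F) \le \sigma$. In particular, $w(\tau) \le \sigma$.
\item[2)] If $|I| \le \lambda$ and $F \subseteq \prod_{i \in I} X_i$, then there is a system of tests on $F$ such that $|\{f(i) : f \in Y\}| \le w(X_i)$ for all thin $Y$ and all $i \in I$. In particular, $w(\chi^\omega) \le w(\chi)^\omega$.
\item[3)] If $\rho$ is singular and $w(\chi) \le \mu$ for all cardinals $\chi < \rho$, then $w(\rho) \le \mu$.
\end{itemize}
\end{lemma}
\begin{proof}
For 1), use the tests $f \mapsto f \res \alpha$ for $\alpha < \theta$, and let $Y$ be thin. If $\cf(\theta) \le \kappa$, then each member of $Y$ is determined by its restrictions to a fixed set of at most $\kappa$ ordinals, so $|Y| \le \kappa^\kappa \le \sigma$. If $\cf(\theta) > \kappa$, then any $\kappa$ distinct members of $F$ have distinct restrictions to some $\alpha < \theta$, so $|Y| < \kappa$. For the last assertion take $F = {}^\omega\sigma$.

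For 2), use the tests $f \mapsto h(f(i))$, where $i \in I$ and $h$ belongs to a system witnessing the value of $w(X_i)$.

For 3), partition $\rho$ into sets $X_j$ of size less than $\rho$, for $j < \cf(\rho)$, and let $j(x)$ be the index of the piece containing $x$. Let $\langle k_i : i < \lambda\rangle$ and $\langle h_{j,i} : i < \lambda\rangle$ be systems of tests on $\cf(\rho)$ and on $X_j$, with values in $\sigma$, whose thin sets have size at most $\mu$. Use the tests $x \mapsto k_i(j(x))$ and $x \mapsto h_{j(x),i}(x)$ for $i < \lambda$. A thin set meets at most $\mu$ pieces, and it meets each in at most $\mu$ points.
\end{proof}

The next lemma is the heart of the argument. A countable power can raise the width, but only to its own countable power. Lemma~\ref{free} lets us pass through a product of regular cardinals without raising the bound again.

\begin{lemma}
\label{width}
For every cardinal $\rho \le 2^\lambda$ we have $w(\rho) \le b(\rho)$, where
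$$b(\rho) := \begin{cases}
\sigma & \text{if } \rho < \sigma^{+\omega},\\
\sigma^{+3} & \text{if } \sigma^{+\omega} \le \rho < \tau^{+\omega},\\
\tau^{+3} & \text{if } \tau^{+\omega} \le \rho.
\end{cases}$$
\end{lemma}
\begin{proof}
We use induction on $\rho$, noting that $b$ is nondecreasing. Part 1) of Lemma~\ref{closure} handles $\rho \le \tau$, and part 3) handles singular $\rho$. So let $\rho > \tau$ be regular, and consider the cases of Lemma~\ref{tri}.

In case c), $w(\rho) \le \sigma$ by part 1) of Lemma~\ref{closure}.

In case a), we have $\chi < \rho \le \chi^\omega$. If $\chi \le \tau$ then $\chi^\omega \le \tau < \rho$, and if $\chi = \tau^{+n}$ then $\chi^\omega = \chi < \rho$. Hence $\chi \ge \tau^{+\omega}$, and
$$w(\rho) \le w(\chi)^\omega \le (\tau^{+3})^\omega = \tau^{+3} = b(\rho).$$

In case b), we may replace $\mf{a}$ by any member of $D$. As $D$ is nonprincipal, $\mf{a}$ remains infinite, and we may discard finitely many of its members. So we may assume one of the following, and we define $\nu$ accordingly:
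\begin{itemize}
\item[i)] $\mf{a} \subseteq (\lambda^{+3},\sigma]$, and $\nu := \lambda$;
\item[ii)] $\mf{a} \subseteq (\sigma^{+3},\tau^{+\omega})$, and $\nu := \sigma$;
\item[iii)] $\mf{a} \subseteq (\tau^{+\omega},\rho)$, and $\nu := \tau$.
\end{itemize}
In each case $|\mf{a}| \le \nu$, and every $\delta \in \mf{a}$ satisfies $\delta > \nu^{+3}$ and $w(\delta) \le \nu^{+3}$. The last inequality holds in i) because $w(\delta) = \lambda$, and in ii) and iii) by the induction hypothesis. Also $\nu^{+3} \le b(\rho)$, because $\lambda^{+3} < \sigma$ in i), $\rho \ge \sigma^{+\omega}$ in ii), and $\rho > \tau^{+\omega}$ in iii).

Take $F \subseteq \prod\mf{a}$ of size $\rho$ from Lemma~\ref{free}, with the system of tests from part 2) of Lemma~\ref{closure}. If $Y \subseteq F$ is thin, then the union of the ranges of its members has size at most $\nu^{+3}$, so $|Y| \le \nu^{+3}$. Thus $w(\rho) \le \nu^{+3} \le b(\rho)$.
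\end{proof}

Define
$$\rho_0 := \sigma, \quad \rho_1 := \min(\sigma^{+3},2^\lambda), \quad
\rho_2 := \min(\tau^{+3},2^\lambda), \quad \rho_3 := 2^\lambda.$$
By the lemma,
\begin{equation}
\label{steps}
w(\rho_{n+1}) \le \rho_n \quad \text{for } n < 3.
\end{equation}

\begin{theorem}
\label{lift}
If $\B$ is $(\lambda,\sigma,{<}\kappa)$-distributive, then it is $(\lambda,2^\lambda,{<}\kappa)$-distributive. In particular, this conclusion holds if $\lambda \ge 2^\kappa$ and $\B$ is weakly $(\lambda,\kappa)$-distributive.
\end{theorem}
\begin{proof}
We show by induction on $n \le 3$ that $\B$ is $(\lambda,\rho_n,{<}\kappa)$-distributive. The case $n = 0$ is the hypothesis. Assume the claim for some $n < 3$, and let $\langle h_i : i < \lambda\rangle$ be tests on $\rho_{n+1}$, with values in $\sigma$, which witness (\ref{steps}).

Let $f : \lambda \to \rho_{n+1}$ be in a generic extension. Some slalom $S \in V$ covers $(j,i) \mapsto h_i(f(j))$. In $V$, define for $j < \lambda$
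$$Y_j := \{x < \rho_{n+1} : (\forall i < \lambda)\, h_i(x) \in S(j,i)\}.$$
Each $Y_j$ is thin, so $V$ has a sequence of injections $\pi_j : Y_j \to \rho_n$. Also $f(j) \in Y_j$. Some slalom $S' \in V$ covers $j \mapsto \pi_j(f(j))$, and then the slalom $j \mapsto \pi_j^{-1}[S'(j)]$ is in $V$ and covers $f$.

The last assertion follows from Lemma~\ref{ladder}, since $\sigma = \lambda$ there.
\end{proof}

\section{Suslin Trees}

We now pass from slaloms to distributivity. Suppose $\theta$ is the least cardinal such that $\B$ is not $(\theta,2)$-distributive. Fix a name $\dot{a}$ and a nonzero $p$ forcing that $\dot{a} \in {}^\theta 2$ and $\dot{a} \notin V$. For nonzero $q \le p$, let
$$T_q := \{t \in {}^{<\theta}2 : q \wedge \| \check{t} \subseteq \dot{a} \| \ne 0\}.$$
By the minimality of $\theta$, the condition $q$ forces that every proper initial segment of $\dot{a}$ is in $T_q$. So each $t \in T_q$ has extensions on all higher levels of $T_q$. It also has two incomparable extensions in $T_q$, since otherwise $q \wedge \|\check{t} \subseteq \dot{a}\|$ would force $\dot{a} \in V$.

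If $\B$ is $(\theta,2^\theta,{<}\kappa)$-distributive, then some nonzero $q \le p$ forces a particular slalom to cover $\alpha \mapsto \dot{a} \res \alpha$. All levels of this $T_q$ have size less than $\kappa$. We use this notation in the next two proofs.

\begin{lemma}
\label{above}
If $\B$ is $(\lambda,2^\lambda,{<}\kappa)$-distributive and $(\kappa,2)$-distributive, then it is $(\lambda,2)$-distributive.
\end{lemma}
\begin{proof}
Otherwise $\kappa < \theta \le \lambda$, and we may fix $q$ such that the levels of $T_q$ have size less than $\kappa$.

Suppose $\cf(\theta) \le \kappa$. Let $Z$ be the union of a cofinal set of at most $\kappa$ levels of $T_q$. Since $|Z| \le \kappa$, the set $\{t \in Z : t \subseteq \dot{a}\}$ is forced to be in $V$. But $q$ forces that its union is $\dot{a}$, a contradiction.

Suppose $\cf(\theta) > \kappa$. Then there is an increasing continuous sequence $\langle \alpha_\xi : \xi \le \kappa\rangle$ below $\theta$ such that each node of $T_q$ on level $\alpha_\xi$, for $\xi < \kappa$, has two extensions on level $\alpha_{\xi+1}$. Fix a node $s$ on level $\alpha_\kappa$. For each $\xi < \kappa$, some node on level $\alpha_\kappa$ extends $s \res \alpha_\xi$ but not $s \res \alpha_{\xi+1}$. These are $\kappa$ distinct nodes on one level, a contradiction.
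\end{proof}

Bukovsk\'y \cite{Bukovsky} showed that the $\kappa$-c.c.\ extensions are those in which every function from an ordinal to the ordinals is covered by a ground model slalom. The next proof applies his idea to a single tree, and it does not depend on Sections 3 and 4.

\begin{lemma}
\label{suslin}
Let $\B$ be weakly $(2^\kappa,\kappa)$-distributive, and $(\alpha,2)$-distributive for all $\alpha < \kappa$. If $\B$ is not $(\kappa,2)$-distributive, then there is a $\kappa$-Suslin tree.
\end{lemma}
\begin{proof}
Here $\theta = \kappa$. By Lemma~\ref{ladder}, $\B$ is $(2^\kappa,2^\kappa,{<}\kappa)$-distributive, so we may fix $q$ such that the levels of $T_q$ have size less than $\kappa$. Then $T_q$ has at most $2^\kappa$ antichains. For each antichain $A \subseteq T_q$ in $V$, let $\dot{f}(A)$ name the length of the unique member of $A$ which is an initial segment of $\dot{a}$, or $0$ if there is none. By weak distributivity, there are a nonzero $r \le q$ and a $\kappa$-valued $g \in V$ such that $r$ forces $\dot{f} \le g$.

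Let $A \subseteq T_r$ be an antichain and $t \in A$. Some extension of $r$ forces $\dot{f}(A) = \dom(t)$, so $\dom(t) \le g(A)$. As $\kappa$ is regular and the levels are small, $|A| < \kappa$. Every node of $T_r$ has incomparable extensions, so a chain of size $\kappa$ would yield an antichain of size $\kappa$, consisting of nodes which branch off from it. Hence $T_r$ is $\kappa$-Suslin.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Assume 1), and let $\B$ satisfy the hypotheses in 2). It is $(\kappa,2)$-distributive by Lemma~\ref{suslin} and $(\lambda,2^\lambda,{<}\kappa)$-distributive by Theorem~\ref{lift}. By Lemma~\ref{above}, it is $(\lambda,2)$-distributive.

The converse is the standard example, given in \cite{Hathaway} for $\kappa = \omega_1$. Let $T$ be a $\kappa$-Suslin tree. After removing the nodes with fewer than $\kappa$ extensions, we may assume that each node has extensions on all higher levels. Force with $T$. This forcing is $\kappa$-c.c., so it is weakly $(\lambda,\kappa)$-distributive. Each dense open set includes a maximal antichain, and hence includes all nodes above some level. So the forcing adds no sequence of ordinals of length less than $\kappa$. The generic branch is a new subset of $T$, and $|T| = \kappa \le \lambda$. Thus 2) fails.
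\end{proof}

\begin{proof}[Proof of Theorem (A)]
By K\"onig's lemma there is no $\omega$-Suslin tree, and every algebra is $(n,2)$-distributive for finite $n$. So the forward direction is Theorem (B) with $\kappa = \omega$. Conversely, a $(\lambda,2)$-distributive algebra adds no subset of $\lambda \times \omega$, and hence no function from $\lambda$ to $\omega$.
\end{proof}

Hathaway \cite{Hathaway} asked whether statement 3) below is consistent. Theorem (D) of that paper is a partial result which needs a chain condition.

\begin{corollary}
The following are equivalent, and are consistent with $\zfc$ if $\zfc$ is consistent:
\begin{itemize}
\item[1)] there is no $\omega_1$-Suslin tree;
\item[2)] every $(\omega,2)$-distributive, weakly $(2^{\omega_1},\omega_1)$-distributive complete Boolean algebra is $(\omega_1,2)$-distributive;
\item[3)] every complete Boolean algebra which is $(\omega,\rho)$-distributive and weakly $(\rho,\omega_1)$-distributive for all $\rho$ is $(\omega_1,2)$-distributive.
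\end{itemize}
\end{corollary}
\begin{proof}
Lemma~\ref{suslin} shows that 1) implies 2), and 2) clearly implies 3). If 1) fails, then the example in the proof of Theorem (B) refutes 3). The consistency of 1) is due to Solovay and Tennenbaum \cite{ST}.
\end{proof}

\section{Dominating Numbers}

\begin{proof}[Proof of Theorem (C)]
Let $d := \cf({}^\lambda\kappa)$, so $d \le 2^\lambda$. In the notation of Section 4 we have $\sigma = \lambda$. Let $\langle h_i : i < \lambda\rangle$ be tests on a set $X$ with values in $\lambda$. For any slalom $S$, the set of $x \in X$ such that $S$ covers $i \mapsto h_i(x)$ is thin. By Lemma~\ref{ladder}, $X$ is a union of at most $d$ thin sets. Hence $|X| \le d \cdot w(X)$. Three applications of (\ref{steps}) give $2^\lambda \le d \cdot \lambda$, and so $d = 2^\lambda$.
\end{proof}

For $\mu$ singular of cofinality $\kappa$, let $\mf{d}_\mu$ be the least size of a family $\mc{D} \subseteq {}^\mu\kappa$ such that each member of ${}^\mu\kappa$ is below some member of $\mc{D}$ outside a set of size less than $\mu$. Shelah \cite{Shelah3} showed that $\mf{d}_\mu = 2^\mu$ if $\alpha^\kappa < \mu$ for all $\alpha < \mu$. It turns out that only the case $\alpha = 2$ of this hypothesis is needed. Some hypothesis is necessary, since $\mf{d}_\mu < 2^\mu$ is consistent for uncountable $\kappa$ \cite{Hayashi}.

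\begin{corollary}
If $\mu$ is singular and $2^{\cf(\mu)} \le \mu$, then $\mf{d}_\mu = 2^\mu$.
\end{corollary}
\begin{proof}
Let $\kappa := \cf(\mu)$, and regard a witnessing family $\mc{D}$ as consisting of functions on $\mu \times \mu$. Given $f \in {}^\mu\kappa$, some $g \in \mc{D}$ dominates $(\xi,\alpha) \mapsto f(\alpha)$ outside a set of size less than $\mu$. This set misses some row $\{\xi\} \times \mu$, so $f \le g(\xi,\cdot)$. By Theorem (C), $2^\mu = \cf({}^\mu\kappa) \le \mf{d}_\mu \cdot \mu$.
\end{proof}

\section{Below the Continuum}

From now on $\kappa = \omega$, so slaloms have finite values. Two well known examples show that the bound $\max(\lambda,2^\omega)$ cannot be lowered in general. The second uses the amoeba argument of Martin and Solovay \cite{MS}.

\begin{counterexample}
\label{sharp}
\leavevmode
\begin{itemize}
\item[1)] For regular $\lambda$, there is an algebra which is weakly $(\alpha,\omega)$-distributive for all $\alpha < \lambda$ but is not $(\lambda,2)$-distributive.
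\item[2)] Under Martin's Axiom, the Lebesgue measure algebra is weakly $(\lambda,\omega)$-distributive for all $\lambda < 2^\omega$ but is not $(\omega,2)$-distributive.
\end{itemize}
\end{counterexample}
\begin{proof}
For 1), force with the tree ${}^{<\lambda}2$. For 2), the algebra adds a random real. Let $m$ be its measure, $b$ a nonzero element, and $\dot{f}$ a name for a function from $\lambda$ to $\omega$. The elements $u$ with $m(u) < m(b)/2$, with larger elements being stronger, form the c.c.c.\ amoeba poset. For each $i < \lambda$, it is dense that $u \ge \|\dot{f}(i) > n\|$ for some $n$. Take a filter meeting these dense sets, and let $g(i)$ be an $n$ which works for $i$ and some member of the filter. The supremum $v$ of the filter has measure at most $m(b)/2$. So $b - v$ is nonzero, and it forces $\dot{f} \le g$.
\end{proof}

The measure algebra fails to be $(\lambda,2)$-distributive because it adds a real. It is natural to ask whether this is the only obstruction below the continuum. We show that it is, unless $0^\#$ exists.

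\begin{lemma}
\label{successor}
If $\lambda$ is uncountable and $\B$ is weakly $(\lambda,\omega)$-distributive, then $\B$ forces that the range of every $f : \lambda \to \lambda^+$ is included in a ground model set of size at most $\lambda$.
\end{lemma}
\begin{proof}
We first find a set $I$ with $|I| \le \lambda$ and an $F \subseteq {}^I\lambda$ of size $\lambda^+$ such that each slalom covers at most $\lambda$ members of $F$.

If $\cf(\lambda) > \omega$, let $I := \lambda$. By the usual diagonalization there are $\lambda^+$ functions in ${}^\lambda\lambda$, any two of which differ at all sufficiently large arguments. Any countably many of them take pairwise distinct values at some argument, so a slalom covers only finitely many.

If $\cf(\lambda) = \omega$, let $I$ be a set of regular cardinals in $(\omega_3,\lambda)$ which has order type $\omega$ and is cofinal in $\lambda$. Let $D$ be a nonprincipal ultrafilter on $I$. Fewer than $\lambda$ members of $\prod I$ are always bounded modulo finite sets, so the regular cardinal $\cf(\prod I/D)$ is at least $\lambda^+$. Lemma~\ref{free} with $\nu = \omega$ gives an $F$ of size $\lambda^+$ such that each slalom covers at most $\omega_3$ of its members.

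Now let $f : \lambda \to F$ be in a generic extension. By Lemma~\ref{ladder}, some slalom $S \in V$ covers $(j,i) \mapsto f(j)(i)$. The members of $F$ covered by $S(j,\cdot)$ for some $j < \lambda$ form a ground model set of size at most $\lambda$ which includes $\ran(f)$.
\end{proof}

\begin{theorem}
\label{below}
For every infinite $\lambda$, the algebra $\B$ is $(\lambda,2)$-distributive iff
\begin{itemize}
\item[1)] $\B$ is weakly $(\lambda,\omega)$-distributive,
\item[2)] $\B$ is $(\omega,2)$-distributive, and
\item[3)] $\B$ forces that the range of every $f : \lambda \to (2^\omega)^V$ is included in a ground model set of size at most $\lambda$.
\end{itemize}
If $2^\omega \le \lambda^+$, or if $0^\#$ does not exist, then 3) follows from 1) and 2).
\end{theorem}
\begin{proof}
The conditions are necessary, because a function from $\lambda$ to $(2^\omega)^V$ is coded by a subset of $\lambda \times \omega$. Conversely, 1), 3) and Lemma~\ref{ladder} show that $\B$ is $(\lambda,\max(\lambda,2^\omega),{<}\omega)$-distributive. Theorem~\ref{lift}, Lemma~\ref{above} and 2) then give $(\lambda,2)$-distributivity.

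Now assume 1) and 2). If $\lambda = \omega$, then 3) follows from 2), so let $\lambda$ be uncountable. If $2^\omega \le \lambda^+$, then 3) follows from Lemma~\ref{successor}. Finally, suppose $0^\#$ does not exist, and let $f : \lambda \to (2^\omega)^V$ be in a generic extension $V[G]$. Set forcing does not add $0^\#$, so Jensen's covering theorem \cite[Chapter 18]{Jech} holds in $V[G]$: every uncountable set of ordinals is included in a constructible set of the same cardinality. By 2), $\lambda$ is uncountable in $V[G]$. So there is a $Y \in L \subseteq V$ which includes $\lambda \cup \ran(f)$ and is a surjective image of $\lambda$ in $V[G]$. By Lemma~\ref{successor}, $Y$ has size at most $\lambda$ in $V$.
\end{proof}

We have not been able to settle the remaining case.

\begin{question}
\label{open}
Does $\zfc$ prove that conditions 1) and 2) of Theorem~\ref{below} imply condition 3)?
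\end{question}

Jech and Prikry \cite{JP} studied whether $\cf({}^{\omega_1}\omega) = 2^{\omega_1}$. As far as we know, this is open even under the assumption $2^\omega < 2^{\omega_1}$. The last proposition shows that a positive answer to Question~\ref{open} would settle that case in the presence of a Woodin cardinal. It uses the following property of Woodin's stationary tower \cite[Chapter 2]{Larson}. If $\delta$ is a Woodin cardinal and $\eta < \delta$ is regular and uncountable, then some complete Boolean algebra forces that there is an elementary embedding $j : V \to M$ with critical point $\eta$, where $M$ is transitive and is closed under sequences of length less than $\delta$ in the extension.

\begin{proposition}
Suppose there is a Woodin cardinal above $\lambda$, and both $2^\omega$ and $\cf({}^\lambda\omega)$ are less than $2^\lambda$. Then some complete Boolean algebra is weakly $(\lambda,\omega)$-distributive and $(\omega,2)$-distributive, but is not $(\lambda,2)$-distributive.
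\end{proposition}
\begin{proof}
Let $\eta := \max(\lambda, 2^\omega, \cf({}^\lambda\omega))^+$, so $\eta \le 2^\lambda$, and force to obtain $j : V \to M$ as above. Let $\mc{D} \in V$ be cofinal in ${}^\lambda\omega$ with $|\mc{D}| < \eta$. The map $j$ fixes each subset of $\lambda$ in $V$ and each function from $\lambda$ to $\omega$ in $V$. Since $\mc{D}$ and $\mc{P}(\omega)^V$ have size less than $\eta$, it fixes these two sets as well. By elementarity and the closure of $M$, the extension has no new reals and $\mc{D}$ is still cofinal there.

Let $s : \eta \to \mc{P}(\lambda)$ be an injection in $V$, and let $A := j(s)(\eta) \subseteq \lambda$. If $A$ were in $V$, then $j(A) = A \in \ran(j(s))$, so $A = s(\alpha)$ for some $\alpha < \eta$. Then $j(s)(\alpha) = A = j(s)(\eta)$, although $j(s)$ is injective. So $A \notin V$.
\end{proof}

\end{document}
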